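\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}

\begin{document}

\title[Diffusive limit of asymmetric exclusion]{A short proof of the
diffusive hydrodynamic limit of asymmetric exclusion processes in $d\ge 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landim, Sued and Valle proved that, in dimension $d\ge 3$, a density
profile of the asymmetric exclusion process which does not vary along
the drift follows a parabolic equation in the diffusive time scale. We
give a short, self-contained proof, which includes the smoothness of the
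diffusion coefficient. An exact identity between local functions reduces
the problem to the entropy argument used for gradient systems.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

In the exclusion process on $\bb Z^d$ each site holds at most one
particle. A particle tries to jump by $z$ at rate $p(z)$, and succeeds
when the target site is empty. The Bernoulli measures $\nu_\alpha$ are
stationary and carry the current $\chi(\alpha)q$, where
$\chi(\alpha)=\alpha(1-\alpha)$ and $q=\sum_z z\,p(z)$. In the Euler
scale the density therefore solves
$\partial_t\rho+q\cdot\nabla\chi(\rho)=0$ \cite{r}. Viscosity is
invisible in this scale. It has been detected, for $d\ge3$, in three
regimes.

\smallskip
\noindent{\bf (a) Small perturbations.} In the diffusive scale and in a
moving frame, a small perturbation of a constant density obeys a viscous
Burgers equation \cite{emy}.

\noindent{\bf (b) The next order in the Euler scale.} The viscous term
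gives the leading correction to the hyperbolic equation \cite{loy}.

\noindent{\bf (c) Transversal profiles.} If $q\cdot\nabla\rho_0=0$, the
profile is frozen in the Euler scale, and in the diffusive scale it
solves a nonlinear heat equation. This is the theorem of Landim, Sued
and Valle \cite{lsv}. Zero range processes had been treated in
\cite{bkl}.
\smallskip

This article concerns (c). The proof in \cite{lsv}, the only one we know
of, combines the relative entropy method \cite{y} with the nongradient
method \cite{v1}. Its corrector depends on the density in a mesoscopic
cube, and removing this dependence takes much of that paper. It also
uses the two blocks estimate, the spectral gap, eigenvalue perturbation
and the variance estimates of \cite{loy}, \cite[Chap.~7]{kl}. The
resolvent estimates and the regularity of the diffusion coefficient are
imported from \cite{lov3}.

We use none of these results. We prove that the transversal current is
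\emph{exactly} the sum of three local functions: a term $L^*F$, a
lattice gradient, and a term $\sum_z\nabla_{0,z}g_z$, where
$\nabla_{0,z}$ is the exchange gradient and $g_z$ is small in
$L^2(\nu_\alpha)$ for all $\alpha$ at once (Theorem \ref{t3}). No
function in this identity depends on the density or on the scaling
parameter. The Schwarz inequality disposes of the last term, and the one
block estimate is then enough. The equation which defines $F$ is solved
without resolvents, thanks to the following observation. If $n$
particles jump by $z$ one after the other, their configuration is
translated. Modulo translations, the $n$-particle dynamics is thus a
superposition of cycles of length $n$, whatever the drift.

Several ideas are borrowed. Local correctors independent of the density
were used for reversible systems by Funaki, Uchiyama and Yau \cite{fuy};
see \cite{fgw} for a quantitative theory and \cite{ko} for asymmetric
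systems of mean zero. The expansion by degree, the bound (\ref{hardy})
and the weights in the proof of Theorem \ref{t4} come from \cite{ly},
\cite{svy}, \cite{lov3}. The parametrization $\alpha=\sin^2\theta$ is
from \cite{lov1}. Varadhan \cite{v2} derived a sector condition from
cycles when $q=0$. Lemma \ref{liouville} is a Liouville property of the
kind used in \cite{lov2}, and it replaces the characterization of closed
forms of \cite{v1}. What we have not found in the literature is the
identity of Theorem \ref{t3}, its use in Section \ref{sec4}, and the
cycle argument in the presence of a drift.

\section{Notation and Results}
\label{sec2}

Let $d\ge3$ and let $p$ be a probability on $\bb Z^d$ with finite
support. Put $p^*(z)=p(-z)$ and $\sigma=\sum_z p(z)\,z\otimes z$. Sums
over $z$ run over
$$
\mc S\;=\;\{z\neq0:\ p(z)+p(-z)>0\}\;.
$$
As usual, $\mc S$ is assumed to generate $\bb Z^d$. This hypothesis is
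tacit in \cite{lsv}, where ergodicity and the spectral gap in cubes are
used. Write $\eta^{x,y}$ for $\eta$ with the values at $x$ and $y$
exchanged, and set
$$
\nabla_{x,y}f(\eta)=f(\eta^{x,y})-f(\eta)\;,\quad
\tau_xf(\eta)=f(\eta(x+\cdot))\;,\quad c_z=\eta(0)[1-\eta(z)]\;.
$$
On the discrete torus $\bb T_N^d$, as well as on $\bb Z^d$, the generator
is
$$
L\;=\;\sum_{x,z}p(z)\,(\tau_xc_z)\,\nabla_{x,x+z}\;.
$$
Its adjoint $L^*$ with respect to any Bernoulli measure has $p^*$ in
place of $p$. We write $\eta_t$ for the process on $\bb T_N^d$,
$S^N_t=e^{tN^2L}$, and $\pi^N(\eta)=N^{-d}\sum_x\eta(x)\delta_{x/N}$.
For $\varrho:\bb T^d\to[0,1]$, let $\nu^N_\varrho$ be the product
measure under which $\eta(x)$ has mean $\varrho(x/N)$. Relative entropy
is denoted by $H(\cdot\,|\,\cdot)$.

The initial profile $\rho_0$ is a continuous function such that, for
some $\delta_0>0$,
\begin{equation}
\label{init}
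\rho_0(u+sq)=\rho_0(u)\;,\qquad \delta_0\le\rho_0(u)\le1-\delta_0
\qquad(u\in\bb T^d,\ s\in\bb R)\;.
\end{equation}

\begin{theorem}
\label{t1}
There is a smooth function $a$ from $[0,1]$ to the symmetric matrices,
with $a\ge\sigma/2$, for which the following holds. Let $\rho_0$ satisfy
{\rm(\ref{init})} and let $\eta_0$ have law $\nu^N_{\rho_0}$. Then, for
every $t\ge0$, $\pi^N(\eta_{tN^2})\to\rho(t,u)\,du$ in probability, where
\begin{equation}
\label{pde}
\partial_t\rho=\operatorname{div}\big(a(\rho)\nabla\rho\big)\;,\qquad
\rho(0,\cdot)=\rho_0\;.
\end{equation}
\end{theorem}

\begin{theorem}
\label{t2}
Let $\rho_0$ satisfy {\rm(\ref{init})}. If
$H(\mu_N\,|\,\nu^N_{\rho_0})=o(N^d)$, then
$H(\mu_NS^N_t\,|\,\nu^N_{\rho(t,\cdot)})=o(N^d)$ for every $t\ge0$.
\end{theorem}

These are Theorems 2.1 and 2.2 of \cite{lsv}. The matrix $a$ is defined
in (\ref{defa}) and is compared with that of \cite{lsv} in Remark
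\ref{same}. By classical parabolic theory \cite[Chap.~V]{lsu},
(\ref{pde}) has a unique solution which is continuous for $t\ge0$ and
smooth for $t>0$. Uniqueness and the maximum principle show that
$\rho(t,\cdot)$ satisfies (\ref{init}) for all $t$.

To state the decomposition of the current, write $E_\alpha$ for the
expectation under $\nu_\alpha$. For a local function $f$, let
$\tilde f(\alpha)=E_\alpha[f]$ and
$\nabla_{0,z}\Gamma_f=\sum_x\nabla_{0,z}\tau_xf$, a finite sum. Let
$\Pi$ be the orthogonal projection onto $q^\perp$, and put
$$
W=\sum_zp^*(z)\,c_z\,z\;,\qquad
\bar a(\alpha)=\int_0^\alpha a(\beta)\,d\beta\;.
$$

\begin{theorem}
\label{t3}
For every $\varepsilon>0$ there are local functions $F_i$, $h_{ij}$,
$g_{i,z}$ such that
\begin{equation}
\label{dec}
(\Pi W)_i-L^*F_i\;=\;\sum_{j=1}^d(\tau_{e_j}h_{ij}-h_{ij})
+\sum_z\nabla_{0,z}\,g_{i,z}\;,\qquad 1\le i\le d\;,
\end{equation}
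and such that, for all $\alpha\in[0,1]$ and all unit vectors $\xi\perp q$,
\begin{equation}
\label{small}
\begin{gathered}
E_\alpha[g_{i,z}^2]\le\varepsilon^2\;,\qquad
|\xi\cdot(\tilde P-\bar a)(\alpha)\,\xi|\le\varepsilon\;,\\
|\xi\cdot(\tilde Q-\chi a)(\alpha)\,\xi|\le\varepsilon\;.
\end{gathered}
\end{equation}
Here $F=(F_i)$, $h=(h_{ij})$ and
$$
P=\frac12\sum_zp^*(z)\,c_z\,z^{\otimes2}-h\;,\qquad
Q=\frac12\sum_zp^*(z)\,c_z\,(z-\nabla_{0,z}\Gamma_F)^{\otimes2}\;.
$$
\end{theorem}

Sections \ref{sec3} and \ref{sec4} deduce Theorems \ref{t1} and \ref{t2}
from Theorem \ref{t3}. Section \ref{sec5} constructs $a$, and Section
\ref{sec6} proves Theorem \ref{t3}.

\section{Relative entropy estimates}
\label{sec3}

The three lemmas of this section are standard (\cite{gpv}, \cite{y},
\cite{kl}), and their proofs are short. Let $\nu=\nu^N_{1/2}$. Denote by
$f_t$ the density of $\mu_NS^N_t$ with respect to $\nu$, and by $\bb E_t$
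the expectation under $\mu_NS^N_t$. Let $\eta^\ell(x)$ be the average of
$\eta$ over $x+\Lambda_\ell$, where $\Lambda_\ell=\{-\ell,\dots,\ell\}^d$.

\begin{lemma}
\label{yau}
If $\psi_t(\eta)>0$ is smooth in $t$, not necessarily normalized, then
$$
\frac d{dt}\,\bb E_t\Big[\log\frac{f_t}{\psi_t}\Big]\;\le\;
\bb E_t\Big[\frac{N^2L^*\psi_t}{\psi_t}-\partial_t\log\psi_t\Big]\;.
$$
\end{lemma}

\begin{proof}
With $\phi=f_t/\psi_t$, the derivative is
$\bb E_t[N^2L\log\phi-\partial_t\log\psi_t]$. Now
$L\log\phi\le L\phi/\phi$, and
$\bb E_t[L\phi/\phi]\le\int\psi_tL\phi\,d\nu=\bb E_t[L^*\psi_t/\psi_t]$.
\end{proof}

\begin{lemma}
\label{block}
Let $g$ be local, $z\in\mc S$, $t>0$, and let $G$ be smooth on
$[0,t]\times\bb T^d$. With $G$ evaluated at $(s,x/N)$,
\begin{gather}
\label{ob}
\lim_{\ell\to\infty}\limsup_{N\to\infty}\Big|\int_0^t N^{-d}\sum_x
G\;\bb E_s\big[\tau_xg-\tilde g(\eta^\ell(x))\big]\,ds\Big|=0\;,\\
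\label{ibp}
\limsup_{N\to\infty}\Big|\int_0^tN^{1-d}\sum_xG\;
\bb E_s[\tau_x\nabla_{0,z}g]\,ds\Big|
\le C\sqrt t\,\|G\|_\infty\sup_\alpha E_\alpha[g^2]^{1/2}\;,
\end{gather}
where $C$ depends only on $p$.
\end{lemma}

\begin{proof}
The entropy $\int f_s\log f_s\,d\nu$ lies in $[0,N^d\log2]$. Its
derivative is at most
$$
2N^2\int\sqrt{f_s}\,L\sqrt{f_s}\,d\nu
=-\frac{N^2}2\sum_{x,z}p(z)\,\|\nabla_{x,x+z}\sqrt{f_s}\|_{L^2(\nu)}^2\;.
$$
Hence
$\int_0^t\sum_x\|\nabla_{x,x+z}\sqrt{f_s}\|^2_{L^2(\nu)}ds\le CN^{d-2}$
for $z\in\mc S$. Put $g^\sharp(\eta)=2g(\eta)^2+2g(\eta^{0,z})^2$. By a
change of variables and the Schwarz inequality,
$$
\big|\bb E_s[\tau_x\nabla_{0,z}g]\big|
=\Big|\int\tau_xg\;\nabla_{x,x+z}f_s\,d\nu\Big|
\le\|\nabla_{x,x+z}\sqrt{f_s}\|_{L^2(\nu)}\;\bb E_s[\tau_xg^\sharp]^{1/2}\;.
$$
Let $\bar\mu_N$ be the average of $\mu_NS^N_s$ over $s\in[0,t]$ and over
all translations, extended periodically to $\{0,1\}^{\bb Z^d}$. The last
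two bounds give
\begin{equation}
\label{cs}
\int_0^tN^{1-d}\sum_x\big|\bb E_s[\tau_x\nabla_{0,z}g]\big|\,ds
\;\le\;C\,\big(t\,E_{\bar\mu_N}[g^\sharp]\big)^{1/2}\;.
\end{equation}
In particular $E_{\bar\mu_N}[\nabla_{0,z}g]\to0$ for all local $g$ and
all $z\in\mc S$. Every limit point of $\bar\mu_N$, being translation
invariant, is therefore exchangeable. By de Finetti's theorem it is a
mixture of the $\nu_\alpha$. Thus (\ref{cs}) implies (\ref{ibp}).

In (\ref{ob}) we may replace $g$ by
$g_\ell=|\Lambda_\ell|^{-1}\sum_{y\in\Lambda_\ell}\tau_yg$, at a cost
$O(\ell/N)$. The upper limit in $N$ is then at most
$t\|G\|_\infty\sup_\alpha E_\alpha|g_\ell-\tilde g(\eta^\ell(0))|$, which
is $O(\ell^{-d/2})$.
\end{proof}

\begin{lemma}
\label{ld}
For a smooth profile $\varrho$, a probability $\mu$ and $N>4\ell$,
$$
E_\mu\Big[\frac1{N^d}\sum_x\{\eta^\ell(x)-\varrho(x/N)\}^2\Big]\le
\frac{2^{d+1}}{N^d}H(\mu\,|\,\nu^N_\varrho)+\frac3{|\Lambda_\ell|}
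+\frac{2d\,\ell^2}{N^2}\|\nabla\varrho\|_\infty^2\;.
$$
\end{lemma}

\begin{proof}
Let $X_x$ be $\eta^\ell(x)$ minus its mean under $\nu^N_\varrho$. This
mean is within $\sqrt d\,\ell\|\nabla\varrho\|_\infty/N$ of
$\varrho(x/N)$. Hoeffding's inequality
$\nu^N_\varrho\{|\Lambda_\ell|X_x^2>s\}\le2e^{-2s}$ gives
$E_{\nu^N_\varrho}\exp\{|\Lambda_\ell|X_x^2\}\le3$. Each cube
$x+\Lambda_\ell$ meets fewer than $k=2^d|\Lambda_\ell|$ others, so the
cubes can be split into $k$ families of disjoint cubes. By the entropy
inequality, H\"older's inequality and independence,
$$
2^{-d}E_\mu\sum_xX_x^2\le H(\mu\,|\,\nu^N_\varrho)
+\log E_{\nu^N_\varrho}e^{2^{-d}\sum_xX_x^2}
\le H(\mu\,|\,\nu^N_\varrho)+\frac{N^d\log3}{k}\;.
$$
The lemma follows.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}
\label{sec4}

\begin{proposition}
\label{smooth}
Theorem \ref{t2} holds if $\rho$ is smooth up to $t=0$.
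\end{proposition}

\begin{proof}
We work on a fixed time interval $[0,T]$. Let
$\lambda=\log[\rho/(1-\rho)]$, so that $\nabla\rho=\chi(\rho)\nabla\lambda$
and $\partial_t\rho=\chi(\rho)\partial_t\lambda$. Fix $\varepsilon>0$ and
take $F$, $h$, $g$ from Theorem \ref{t3}. Constants $C$ do not depend on
$\varepsilon$. Terms $O(\cdot)$ may depend on it, but are uniform in $t$
and $\eta$. In sums over $x$, macroscopic functions are evaluated at
$(t,x/N)$. Define
$$
\psi_t=\frac{d\nu^N_{\rho(t,\cdot)}}{d\nu}\,
\exp\Big\{-\frac1N\sum_x\nabla\lambda\cdot\tau_xF\Big\}\;.
$$
Then
$\bb E_t[\log(f_t/\psi_t)]=H(\mu_NS^N_t\,|\,\nu^N_{\rho(t,\cdot)})+O(N^{d-1})$.

A jump from $x$ to $x+z$ changes $\log\psi_t$ by
$N^{-1}\nabla\lambda\cdot(z-\tau_x\nabla_{0,z}\Gamma_F)+O(N^{-2})$.
Taylor expansions of the exponential and of $\lambda$ give, up to errors
$O(N^{d-1})$,
\begin{align*}
N^2\psi_t^{-1}L^*\psi_t&=N^2L^*\log\psi_t
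+\sum_x\nabla\lambda\cdot(\tau_xQ)\nabla\lambda\;,\\
N^2L^*\log\psi_t&=N\sum_x\nabla\lambda\cdot\tau_x(W-L^*F)
+\sum_x\nabla^2\lambda:\tau_x(P+h)\;,\\
\partial_t\log\psi_t&=\sum_x\partial_t\lambda\;\{\eta(x)-\rho\}\;,
\end{align*}
where $M:M'=\sum_{i,j}M_{ij}M'_{ij}$. Since $\nabla\lambda\perp q$, we
may write $\Pi W$ instead of $W$ and insert (\ref{dec}). After a
summation by parts $h$ cancels, and
\begin{multline}
\label{main}
\frac{N^2L^*\psi_t}{\psi_t}-\partial_t\log\psi_t
=N\sum_{x,i,z}\partial_{u_i}\lambda\;\tau_x\nabla_{0,z}g_{i,z}
+O(N^{d-1})\\
+\sum_x\Big\{\nabla^2\lambda:\tau_xP+\nabla\lambda\cdot(\tau_xQ)\nabla\lambda
-\partial_t\lambda\,\{\eta(x)-\rho\}\Big\}\;.
\end{multline}

Apply (\ref{ibp}) to the first sum and (\ref{ob}) to the second. The
matrix $\nabla^2\lambda$ is symmetric and annihilates $q$, so it is a
combination of matrices $\xi\otimes\xi$ with $\xi\perp q$. By
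(\ref{small}) we may thus replace $\tilde P$, $\tilde Q$ by $\bar a$,
$\chi a$, with an error $C\varepsilon$. Let
$\mf e(t)=\limsup_NN^{-d}H(\mu_NS^N_t\,|\,\nu^N_{\rho(t,\cdot)})$. Lemma
\ref{yau} yields
\begin{equation}
\label{ent}
\mf e(t)\le C\varepsilon+\limsup_{\ell\to\infty}\limsup_{N\to\infty}
\int_0^t\bb E_s\Big[\frac1{N^d}\sum_x\Theta(s,x/N,\eta^\ell(x))\Big]ds\;,
\end{equation}
where
$$
\Theta(s,u,\alpha)=\nabla^2\lambda:\bar a(\alpha)
+\nabla\lambda\cdot(\chi a)(\alpha)\nabla\lambda
-\partial_s\lambda\,(\alpha-\rho)\;.
$$
Since $\Theta$ does not depend on $\varepsilon$, we may drop the term
$C\varepsilon$. At $\alpha=\rho(s,u)$,
$$
\Theta=\operatorname{div}\big(\bar a(\rho)\nabla\lambda\big)\;,\qquad
\chi(\rho)\,\partial_\alpha\Theta
=\operatorname{div}\big(a(\rho)\nabla\rho\big)-\partial_s\rho=0\;.
$$
Hence $\Theta\le\operatorname{div}(\bar a(\rho)\nabla\lambda)+C(\alpha-\rho)^2$
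for all $\alpha$, and the first term has zero integral over $\bb T^d$.
The entropies per site are bounded by $\log(1/\delta_0)$, so Lemma
\ref{ld} and Fatou's lemma turn (\ref{ent}) into
$\mf e(t)\le C\int_0^t\mf e(s)\,ds$. By Gronwall's lemma, $\mf e=0$.
\end{proof}

To pass to continuous profiles, let $\bar d(\mu,\mu')$ be the minimum of
$N^{-d}E\sum_x|\eta(x)-\eta'(x)|$ over all couplings of $\mu$ and $\mu'$.
The semigroup $S^N_t$ does not increase this distance, because the basic
coupling creates no discrepancy \cite[Chap.~VIII]{li}. Moreover, if
$\delta_0\le\varrho\le1-\delta_0$ and $b=\bar d(\mu,\nu^N_\varrho)$, then
\begin{equation}
\label{dbar}
b^2\;\le\;N^{-d}H(\mu\,|\,\nu^N_\varrho)\;\le\;\mf s(b)+b\log(1/\delta_0)\;,
\end{equation}
where $\mf s(b)=-b\log b-(1-b)\log(1-b)$. The first inequality is
Marton's inequality for product measures \cite{m}. For the second, write
$H(\mu\,|\,\nu^N_\varrho)$ as the Shannon entropy of $\nu^N_\varrho$ minus
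that of $\mu$, plus $(E_{\nu^N_\varrho}-E_\mu)\log\nu^N_\varrho(\eta)$.
Under an optimal coupling, the difference of entropies is at most the
entropy of the set of discrepancies, hence at most $N^d\mf s(b)$. Each
discrepancy changes $\log\nu^N_\varrho(\eta)$ by at most
$\log(1/\delta_0)$.

Now let $\rho_0$, $\mu_N$ be as in Theorem \ref{t2}, and write
$\rho_t=\rho(t,\cdot)$. For $s>0$,
$$
\bar d(\mu_NS^N_t,\nu^N_{\rho_t})\le\bar d(\mu_N,\nu^N_{\rho_0})
+\|\rho_0-\rho_s\|_\infty+\bar d(\nu^N_{\rho_s}S^N_t,\nu^N_{\rho_{t+s}})
+\|\rho_{t+s}-\rho_t\|_\infty\;.
$$
The first and third terms vanish as $N\to\infty$, by (\ref{dbar}) and by
Proposition \ref{smooth} applied to $\rho_{s+\cdot}$. Letting $s\to0$ we
get $\bar d(\mu_NS^N_t,\nu^N_{\rho_t})\to0$. Theorem \ref{t2} follows from
(\ref{dbar}), and Theorem \ref{t1} from the law of large numbers for
$\nu^N_{\rho_t}$. \qed

\section{Hilbert space of correctors}
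\label{sec5}

In this section we express $L^*$ as a bilinear form on functions of
finite sets, solve the corrector equation, and define $a$.

\smallskip
\noindent{\bf Duality.} Let $\mc E_n$ be the family of $n$-point subsets
of $\bb Z^d$. Join two sets by an edge if one is obtained from the other
by moving one point by a vector of $\mc S$. This makes $\mc E_n$ a
connected graph. A local function has a finite expansion
$$
f=\sum_Af_A(\alpha)\prod_{x\in A}\{\eta(x)-\alpha\}=\sum_A\hat f(A)\Psi_A\;,
\qquad\Psi_A=\prod_{x\in A}\frac{\eta(x)-\alpha}{\sqrt\chi}\;,
$$
where $\chi=\chi(\alpha)$ and the $f_A$ are polynomials. The second form
requires $0<\alpha<1$; the $\Psi_A$ are then orthonormal in
$L^2(\nu_\alpha)$. For instance,
\begin{equation}
\label{cz}
c_z=\chi+\sqrt\chi\,\big\{(1-\alpha)\Psi_{\{0\}}-\alpha\Psi_{\{z\}}\big\}
-\chi\Psi_{\{0,z\}}\;.
\end{equation}

Let $\mc K$ be the space of translation invariant functions $\mf u(A)$
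which vanish for $|A|\le1$ and are supported by finitely many translation
classes. The part of degree $n$ of $\mf u$, denoted $\mf u_n$, is its
restriction to $\mc E_n$. For $\alpha\in[0,1]$ define
$\mf T_\alpha f\in\mc K$, and for $0<\alpha<1$, $\mf v\in\mc K$ define
$\langle f,\mf v\rangle_\alpha$, by
$$
\mf T_\alpha f(A)=\chi^{|A|/2-1}\sum_xf_{A+x}(\alpha)\quad(|A|\ge2)\;,\qquad
\langle f,\mf v\rangle_\alpha=\sum_A\hat f(A)\,\mf v(A)\;.
$$
Both are unchanged when $f$ is translated.

\smallskip
\noindent{\bf The generator and the current.} Given $z$, the letter $B$
runs over the finite sets containing neither $0$ nor $z$. We abbreviate
$B\cup\{0\}$, $B\cup\{z\}$, $B\cup\{0,z\}$ by $B_0$, $B_z$, $B_{0z}$. Put
$D_z\mf u(B)=\mf u(B_z)-\mf u(B_0)$,
$|D_z\mf u|^2=\sum_BD_z\mf u(B)^2=|D_{-z}\mf u|^2$ and
$$
M_z(\mf u,\mf v)=-\sum_BD_z\mf u(B)\,\mf v(B_0)\;,\qquad
R_z(\mf u,\mf v)=\sum_BD_z\mf u(B)\,\mf v(B_{0z})\;.
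$$
For $\mf u,\mf v\in\mc K$,
\begin{equation}
\label{ids}
\begin{gathered}
\sum_BD_z\mf u(B)\,\mf v(B_z)=M_{-z}(\mf u,\mf v)\;,\qquad
\sum_BD_z\mf u(B)\,\mf v(B)=R_z(\mf v,\mf u)\;,\\
M_z(\mf u,\mf u)=\tfrac12|D_z\mf u|^2\;.
\end{gathered}
\end{equation}
The first identity is a translation by $z$. The other two express that
the sums $\sum_{A\ni y}\mf u(A)\mf v(A\setminus\{y\})$ and
$\sum_{A\ni y}\mf u(A)^2$ take the same value at $y=0$ and at $y=z$.

Let $f$ be local, $0<\alpha<1$ and $\mf u=\mf T_\alpha f$. Then
$\nabla_{0,z}\Gamma_f=\chi(\Psi_{\{0\}}-\Psi_{\{z\}})\sum_BD_z\mf u(B)\Psi_B$,
so that
\begin{equation}
\label{grad}
c_z\nabla_{0,z}\Gamma_f=\sqrt\chi\;c_z\sum_BD_z\mf u(B)\,\Psi_B\;.
\end{equation}
After a translation of each of its terms, $L^*f$ becomes
$\sum_zp^*(z)c_z\nabla_{0,z}\Gamma_f$. Hence (\ref{cz}), (\ref{ids}) and
(\ref{grad}) give, for $\mf v\in\mc K$ and $\xi\in\bb R^d$,
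\begin{equation}
\label{dual}
\langle\xi\cdot W-L^*f,\mf v\rangle_\alpha
=\chi\,\big\{\mc B_\alpha(\mf T_\alpha f,\mf v)-\mf w_\xi(\mf v)\big\}\;,
\end{equation}
where $\mf w_\xi(\mf v)=\sum_zp^*(z)(\xi\cdot z)\,\mf v(\{0,z\})$ and
\begin{multline}
\label{form}
\mc B_\alpha(\mf u,\mf v)=\sum_zp^*(z)\Big\{(1-\alpha)M_z(\mf u,\mf v)
+\alpha M_{-z}(\mf u,\mf v)\\
+\sqrt\chi\,\big[R_z(\mf u,\mf v)-R_z(\mf v,\mf u)\big]\Big\}\;.
\end{multline}

\smallskip
\noindent{\bf Hilbert spaces.} For $k\ge0$, let $\mc H_k$ be the
completion of $\mc K$ for the norm
$$
\|\mf u\|_k^2=\sum_{n\ge2}n^{2k}\|\mf u_n\|_0^2\;,\qquad\text{where}\quad
\|\mf u\|_0^2=\frac12\sum_zp^*(z)\,|D_z\mf u|^2\;.
$$
By (\ref{ids}), $\mc B_\alpha(\mf u,\mf u)=\|\mf u\|_0^2$. The second
estimate below is the only place where $d\ge3$ is needed.

\begin{lemma}
\label{sector}
If $\mf u,\mf v\in\mc K$ have degree $n$ and $z\in\mc S$, then
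\begin{gather}
\label{cycle}
|M_z(\mf u,\mf v)|\le n\,|D_z\mf u|\,|D_z\mf v|\;,\\
\label{hardy}
\sum_B\mf v(B_{0z})^2\le C\,n\,\|\mf v\|_0^2\;,
\end{gather}
where $C$ depends only on $p$.
\end{lemma}

\begin{proof}
The quantities in (\ref{cycle}) are sums over all jumps of one particle
by $z$ to an empty site, counted modulo translations. Label the $n$
particles, which multiplies both sides by $n!$. Order the occupied lines
$x+\bb Zz$ according to the smallest label they carry. Rank the particles
line by line and, within a line, from front to back in the direction $z$.
Neither translations nor jumps by $z$ change the ranks.

For a labelled configuration $A$, let $A^k$ be obtained by shifting by
$z$ the particles of ranks $1,\dots,k$. Then $A^{k-1}\to A^k$ is an
allowed jump of the particle of rank $k$. Every allowed jump of that
particle arises from exactly one $A$: shift the first $k-1$ particles
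back, which causes no collision because the site in front of the $k$-th
is empty. With $\Delta_k\mf u=\mf u(A^k)-\mf u(A^{k-1})$, and summing
over labelled $A$ modulo translations, we get
$$
n!\,M_z(\mf u,\mf v)=-\sum_A\sum_{k=1}^n\mf v(A^{k-1})\,\Delta_k\mf u\;,
\qquad n!\,|D_z\mf u|^2=\sum_A\sum_{k=1}^n(\Delta_k\mf u)^2\;.
$$
As $A^n=A+z$, we have $\sum_k\Delta_k\mf u=0$. We may therefore replace
$\mf v(A^{k-1})$ by $\mf v(A^{k-1})-\mf v(A)$, whose modulus is at most
$\sum_j|\Delta_j\mf v|$. The Schwarz inequality gives (\ref{cycle}).

For (\ref{hardy}), let $\phi(x)=(\sum_{A\ni0,x}\mf v(A)^2)^{1/2}$ for
$x\ne0$. This function has finite support, and we have to bound
$\phi(z)^2$. Let $z'\in\mc S$ and $x,x+z'\neq0$. Exchanging the sites $x$
and $x+z'$ maps the sets containing $0,x$ onto those containing $0,x+z'$.
By the triangle inequality in $\ell^2$ and a translation by $-x$,
$$
\{\phi(x+z')-\phi(x)\}^2\le\sum_{B\ni-x}D_{z'}\mf v(B)^2\;.
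$$
The sum over all such $x$, $z'$ is at most $Cn\|\mf v\|_0^2$, because each
$B$ has $n-1$ points. Now set $\phi(0)=\phi(z)$. Every $z'\in\mc S$ is
joined to $z$ by a path which avoids $0$: go through $z+z'$ if
$z'\neq-z$, and first to another element of $\mc S$ otherwise. So the
bonds at the origin only change the constant, and
$\sum_{x,z'}\{\phi(x+z')-\phi(x)\}^2\le Cn\|\mf v\|_0^2$ with $x$ running
over all of $\bb Z^d$. The symmetric walk with steps in $\mc S$ is
transient, so this sum is at least a positive constant times
$\phi(0)^2=\phi(z)^2$.
\end{proof}

The form $M_z$ couples equal degrees, and $R_z$ couples degree $n$ with
degree $n+1$. By the lemma, uniformly in $\alpha$,
\begin{equation}
\label{bounds}
\begin{gathered}
|R_z(\mf u_n,\mf v_{n+1})|\le C\sqrt n\,\|\mf u_n\|_0\|\mf v_{n+1}\|_0\;,\\
|\mc B_\alpha(\mf u,\mf v)|\le C\|\mf u\|_1\|\mf v\|_0\;,\qquad
|\mf w_\xi(\mf v)|\le C|\xi|\,\|\mf v_2\|_0\;.
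\end{gathered}
\end{equation}
We extend these forms by continuity.

\begin{theorem}
\label{t4}
For $\alpha\in[0,1]$ and $\xi\in\bb R^d$ there is a unique
$\mf u^\xi_\alpha\in\mc H_1$ such that
\begin{equation}
\label{corr}
\mc B_\alpha(\mf u^\xi_\alpha,\mf v)=\mf w_\xi(\mf v)
\qquad\text{for all }\mf v\in\mc H_0\;.
\end{equation}
It is linear in $\xi$, continuous in $\alpha$ as an element of $\mc H_1$,
and of degree $2$ if $\alpha\in\{0,1\}$. The symmetric matrix defined by
\begin{equation}
\label{defa}
\xi\cdot a(\alpha)\xi=\tfrac12\,\xi\cdot\sigma\xi+\chi\,\|\mf u^\xi_\alpha\|_0^2
=\tfrac12\,\xi\cdot\sigma\xi+\chi\,\mf w_\xi(\mf u^\xi_\alpha)
\end{equation}
is a $C^\infty$ function of $\alpha\in[0,1]$.
\end{theorem}

\begin{proof}
For $\theta\in\bb R$, replace $1-\alpha$, $\alpha$, $\sqrt\chi$ in
(\ref{form}) by $\cos^2\theta$, $\sin^2\theta$, $\sin\theta\cos\theta$.
Write the resulting form as $(K_\theta\mf u,\mf v)_0$, using the inner
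product of $\mc H_0$. By Lemma \ref{sector}, $K_\theta$ is a trigonometric
polynomial in $\theta$ whose coefficients are bounded from $\mc H_{k+1}$
to $\mc H_k$ for each $k$. It is injective on $\mc H_1$, since
$(K_\theta\mf u,\mf u)_0=\|\mf u\|_0^2$. We claim that it is a bijection
of $\mc H_\infty=\bigcap_k\mc H_k$ and that, uniformly in $\theta$,
\begin{equation}
\label{inv}
\|K_\theta^{-1}\mf f\|_k\le C_k\|\mf f\|_k\;.
\end{equation}

On the closed subspace of $\mc H_0$ of degrees at most $m$, the form is
bounded and coercive. Given $\mf f\in\mc H_\infty$, the Lax--Milgram
theorem provides $\mf u$ in this subspace with
$(K_\theta\mf u,\mf v)_0=(\mf f,\mf v)_0$ for all $\mf v$ in it. Choose
$\mf v=\sum_nt_n^2\mf u_n$, where $t_n=(n+n_0)^k$. Then
$$
\sum_nt_n^2\|\mf u_n\|_0^2+\sin\theta\cos\theta\sum_{n,z}p^*(z)
(t_{n+1}^2-t_n^2)R_z(\mf u_n,\mf u_{n+1})=\sum_nt_n^2(\mf f_n,\mf u_n)_0\;.
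$$
We have $\sqrt n\,(t_{n+1}^2-t_n^2)\le C_kn_0^{-1/2}t_nt_{n+1}$. By
(\ref{bounds}), if $n_0=n_0(k)$ is large, the second term is at most half
of the first in modulus. Hence $\|\mf u\|_k\le C_k\|\mf f\|_k$ for all $k$,
uniformly in $m$. A weak limit in $\mc H_1$ as $m\to\infty$ proves the
claim.

By (\ref{inv}) and the identity
$K_{\theta'}^{-1}-K_\theta^{-1}=K_{\theta'}^{-1}(K_\theta-K_{\theta'})K_\theta^{-1}$,
if $\theta\mapsto\mf f_\theta$ is continuous in all the norms
$\|\cdot\|_k$, so is $K_\theta^{-1}\mf f_\theta$. If it is $C^1$, so is
$K_\theta^{-1}\mf f_\theta$, with derivative
$K_\theta^{-1}(\mf f_\theta'-K_\theta'K_\theta^{-1}\mf f_\theta)$. By
induction the same holds for every $C^j$. Let $\mf f$ be the element of
degree $2$ which represents $\mf w_\xi$ in $\mc H_0$. Then
$K_\theta^{-1}\mf f$ is smooth in $\theta$, and it solves (\ref{corr}) for
$\theta=\arcsin\sqrt\alpha$. At $\alpha=0,1$ the operator $K_\theta$
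preserves the degree, so the solution has degree $2$.

Finally, $K_\theta$ has period $\pi$, and multiplication by $(-1)^n$ in
degree $n$ conjugates $K_\theta$ to $K_{-\theta}$ and fixes $\mf f$. The
smooth function $\|K_\theta^{-1}\mf f\|_0^2$ is therefore even about $0$
and about $\pi/2$. A smooth even function of $s$ is a smooth function of
$s^2$ \cite{w}. Hence $\|\mf u_\alpha^\xi\|_0^2$ is smooth in
$\alpha=\sin^2\theta$, endpoints included.
\end{proof}

\begin{remark}
\label{same}
The coefficient of \cite{lsv} is given by the last expression in
(\ref{defa}), with $p$ in place of $p^*$ and with a limit of solutions of
resolvent equations in place of $\mf u^\xi_\alpha$. The a priori bounds
quoted there show that any weak limit of these solutions lies in
$\mc H_1$ and solves (\ref{corr}). The reflection $A\mapsto-A$ shows that
(\ref{defa}) is the same for $p$ and $p^*$. So $a$ is the symmetric part
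of their matrix, which is all that enters (\ref{pde}); see also
\cite{lo}. We do not use this remark.
\end{remark}

\section{Decomposition of the current}
\label{sec6}

We approximate $\mf u^\xi_\alpha$ by a single local function, and then
write the error as a sum of exchange gradients.

\subsection{A corrector independent of the density.}

\begin{lemma}
\label{local}
For $\xi\in\bb R^d$ and $\varepsilon>0$ there is a local function $f$
such that $\|\mf T_\alpha f-\mf u^\xi_\alpha\|_1\le\varepsilon$ for all
$\alpha\in[0,1]$.
\end{lemma}

\begin{proof}
Let $\mc V$ be the closure in $C([0,1];\mc H_1)$ of the maps
$\alpha\mapsto\mf T_\alpha f$, $f$ local. Given $f$, take a set $Y$ of $k$
sites outside its support and let $\zeta=k^{-1}\sum_{y\in Y}\eta(y)$. Then
$$
\mf T_\alpha(\zeta f)-\alpha\,\mf T_\alpha f
=\sum_{A\neq\varnothing}f_A(\alpha)\,\chi^{(|A|-1)/2}\,\mf v_A\;,
$$
where $\mf v_A$ is the average over $y\in Y$ of the indicator of the
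translation class of $A\cup\{y\}$. A given class arises from at most
$|A|+1$ sites $y$. Thus $\mf v_A$ is bounded by $(|A|+1)/k$ and supported
by at most $k$ classes, whence $\|\mf v_A\|_1^2=O(1/k)$. It follows that
$\mc V$ is stable under multiplication by $\alpha$, and so by every
continuous function of $\alpha$.

The range of $\mf T_\beta$ is $\mc K$ if $0<\beta<1$, and is the part of
degree $2$ of $\mc K$ if $\beta=0,1$. By Theorem \ref{t4}, for each
$\beta\in[0,1]$ there is thus a local $f$ with
$\|\mf T_\alpha f-\mf u^\xi_\alpha\|_1<\varepsilon/2$ at $\alpha=\beta$,
hence for $\alpha$ near $\beta$. A partition of unity produces an element
of $\mc V$ within $\varepsilon/2$ of $\alpha\mapsto\mf u^\xi_\alpha$.
\end{proof}

\subsection{Functions of finite energy.}

\begin{lemma}
\label{liouville}
Let $n\ge2$ and $U:\mc E_n\to\bb R$. Assume that $U(A+y)-U(A)$ depends
only on $y$ and that $|D_zU|<\infty$ for all $z\in\mc S$. Then $U$ is
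translation invariant, and $\|\mf v^k-U\|_0\to0$ for some sequence
$\mf v^k\in\mc K$ of degree $n$.
\end{lemma}

\begin{proof}
For $\mb x=(x_1,\dots,x_n)\in(\bb Z^d)^n$ define $\kappa(\mb x)\in\mc E_n$
by placing the points in turn, each at the first free site among
$x_i,x_i+e_1,x_i+2e_1,\dots$. The map $\kappa$ commutes with translations
and moves each point by less than $n$. We claim that, for each fixed
$\mb y\in(\bb Z^d)^n$,
\begin{equation}
\label{l2}
\sum_{\mb x:\,x_1=0}\big\{U(\kappa(\mb x+\mb y))-U(\kappa(\mb x))\big\}^2<\infty\;.
\end{equation}
Indeed, the two sets differ by at most $n$ exchanges of sites at bounded
distance, so they are joined in $\mc E_n$ by a path of bounded length. If
this path uses a translate of a given edge, then $\mb x$ is within bounded
distance of an ordering of a translate of an endpoint of that edge. Since
$x_1=0$, this happens for a bounded number of $\mb x$. The increments of
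$U$ are translation invariant, so (\ref{l2}) is at most
$C(n,\mb y)\sum_z|D_zU|^2$.

For $\mb y=(y,\dots,y)$ the infinitely many terms of (\ref{l2}) are equal,
hence zero. So $U$ is translation invariant. Taking $y_1=0$ shows that
$V(x_2,\dots,x_n)=U(\kappa(0,x_2,\dots,x_n))$ has a square summable
gradient on $\bb Z^{d(n-1)}$. Subtract from $\nabla V$ its projection on
the $\ell^2$ closure of the gradients of finitely supported functions.
What remains is the gradient of a harmonic function. Its components are
harmonic and square summable, so they vanish by the maximum principle.
Hence $\nabla V^k\to\nabla V$ in $\ell^2$ for some finitely supported $V^k$.

Let $\mf v^k(A)$ be the average of $V^k(x_2-x_1,\dots,x_n-x_1)$ over the
orderings $\mb x$ of $A$. The same average of $V$ is $U(A)$. An edge of
$\mc E_n$ changes the argument by a bounded vector, so
$\|\mf v^k-U\|_0\le C(n)\|\nabla(V^k-V)\|_{\ell^2}\to0$.
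\end{proof}

\subsection{Representation of the remainder.}
For a local function $f$, consider the vector-valued polynomial
$m_f(\alpha)=\sum_xx\,f_{\{x\}}(\alpha)$.

\begin{lemma}
\label{flux}
Let $\varepsilon>0$ and let $r$ be a local function with $\tilde r\equiv0$,
$m_r\equiv0$ and $|\langle r,\mf v\rangle_\alpha|\le\varepsilon\|\mf v\|_0$
for all $\mf v\in\mc K$ and $0<\alpha<1$. Then there are local functions
$g^x_z$, only finitely many of them nonzero, such that
\begin{equation}
\label{rep}
r=\sum_{x,z}\tau_x\nabla_{0,z}\,g^x_z\;,
\end{equation}
and $g_z=\sum_xg^x_z$ satisfies $\|g_z\|_{L^2(\nu_\alpha)}\le2\varepsilon$
for all $z\in\mc S$ and $\alpha\in[0,1]$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We find a representation which is good at one density
$\alpha\in(0,1)$. Let $\mc C_0$ be the space of local $f$ with
$\tilde f\equiv0$. Since
$\tilde f(\beta)=\sum_A\hat f(A)\{(\beta-\alpha)/\sqrt\chi\}^{|A|}$, this
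condition means that $\sum_{A\in\mc E_n}\hat f(A)=0$ for every $n$. Hence
$\mc C_0$ is spanned by the differences $\Psi_{A'}-\Psi_A$ along edges.
These have the form $\nabla_{x,x+z}\Psi_A$, so each $f\in\mc C_0$ has a
representation (\ref{rep}). Let $[f]$ be the infimum of
$\sum_z\|g_z\|_{L^2(\nu_\alpha)}$ over all of them. This is a seminorm, and
$$
[\tau_yf-f]=0\;,\qquad[\nabla_{0,z}g]\le\|g\|_{L^2(\nu_\alpha)}\;.
$$
By the Hahn--Banach theorem there is a linear functional $\omega$ on
$\mc C_0$ with $\omega(r)=[r]$ and $|\omega(f)|\le[f]$. On each $\mc E_n$
choose $U$ such that $U(A')-U(A)=\omega(\Psi_{A'}-\Psi_A)$. Then
$$
[r]=\sum_A\hat r(A)\,U(A)\;.
$$
As $\omega$ is translation invariant, $U(A+y)-U(A)$ depends only on $y$
and $|A|$. In particular $U$ is affine on $\mc E_1$, and the singletons
contribute nothing to the sum, because $m_r=0$. For finitely supported
$\gamma$,
$$
\sum_B\gamma(B)\,D_zU(B)=\omega\Big(\nabla_{0,z}\sum_B\gamma(B)\Psi_{B_0}\Big)
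\le\Big(\sum_B\gamma(B)^2\Big)^{1/2}\;,
$$
so that $|D_zU|\le1$. Apply Lemma \ref{liouville} to each of the finitely
many degrees $n\ge2$ present in $r$. We obtain $\mf v^k\in\mc K$ with
$\lim_k\|\mf v^k\|_0^2\le1/2$, whose increments converge to those of $U$ in
these degrees. Since $\hat r$ has zero sum on each $\mc E_n$,
$$
[r]=\lim_k\,\langle r,\mf v^k\rangle_\alpha<\varepsilon\;.
$$

\noindent{\bf Step 2.} We glue the representations. By Step 1, for each
$\beta\in(0,1)$ there is one with $\|g_z\|_{L^2(\nu_\beta)}<\varepsilon$
for all $z$. This also holds for $\beta=0,1$. Indeed,
$\nabla_{0,z}^2=-2\nabla_{0,z}$, so $g^x_z$ may be replaced by
$-\frac12\nabla_{0,z}g^x_z$, which vanishes on constant configurations.
The strict inequalities persist near $\beta$. There are thus a finite
continuous partition of unity $(\varphi_k)$ of $[0,1]$ and representations
$(g^x_{z,k})$ of $r$ such that $\|g_{z,k}\|_{L^2(\nu_\alpha)}<\varepsilon$
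whenever $\varphi_k(\alpha)>0$. Define
$$
g^x_z=\sum_k\varphi_k\big(\eta^\ell(-x)\big)\,g^x_{z,k}\;.
$$
If $\Lambda_\ell$ contains all the bonds $\{x,x+z\}$ which occur, the
corresponding exchanges preserve $\eta^\ell(0)$. Therefore
$$
\sum_{x,z}\tau_x\nabla_{0,z}g^x_z=\sum_k\varphi_k(\eta^\ell(0))
\sum_{x,z}\tau_x\nabla_{0,z}g^x_{z,k}=r\;.
$$
As $\ell\to\infty$, $\varphi_k(\eta^\ell(-x))\to\varphi_k(\alpha)$ in
$L^2(\nu_\alpha)$, uniformly in $\alpha$. For large $\ell$ and all $\alpha$,
$g_z$ is thus within $\varepsilon$ of $\sum_k\varphi_k(\alpha)g_{z,k}$,
whose norm is at most $\varepsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}.}
Let $0<\varepsilon\le1$. It suffices to obtain (\ref{small}) with
$C\varepsilon$ in place of $\varepsilon$, where $C$ depends only on $p$.
Let $F_i$ be given by Lemma \ref{local} for the vector $\Pi e_i$, and put
$r_i=(\Pi W)_i-L^*F_i$. Then $\tilde r_i\equiv0$, because
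$\tilde W=-\chi q$ and $\nu_\alpha$ is invariant. By (\ref{dual}),
(\ref{corr}) and (\ref{bounds}),
\begin{equation}
\label{res}
|\langle r_i,\mf v\rangle_\alpha|
=\chi\,\big|\mc B_\alpha(\mf T_\alpha F_i-\mf u^{\Pi e_i}_\alpha,\mf v)\big|
\le C\varepsilon\,\|\mf v\|_0\;.
\end{equation}

Every polynomial in $\alpha$ is the mean of a local function. Choose local
$h_{ij}$ with $\tilde h_{ij}(0)=0$ and $\tilde h_{ij}'=e_j\cdot m_{r_i}$.
For any local $f$ we have $\tilde f'=\sum_xf_{\{x\}}$, hence
$m_{\tau_yf-f}=\tilde f'\,y$. By (\ref{res}), Lemma \ref{flux} therefore
applies to $r_i-\sum_j(\tau_{e_j}-1)h_{ij}$. It gives
$$
r_i-\sum_j(\tau_{e_j}-1)h_{ij}=\sum_z\nabla_{0,z}g_{i,z}
+\sum_{x,z}(\tau_x-1)\nabla_{0,z}g^x_{i,z}\;,
$$
with $\|g_{i,z}\|_{L^2(\nu_\alpha)}\le C\varepsilon$. By telescoping, the
last sum has the form $\sum_j(\tau_{e_j}-1)f_{ij}$ with
$\tilde f_{ij}\equiv0$. Adding $f_{ij}$ to $h_{ij}$ yields (\ref{dec}) and
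does not change $\tilde h$.

It remains to compute $\tilde P$ and $\tilde Q$. By continuity we may
assume $0<\alpha<1$. Let $\xi\perp q$ be a unit vector, $f=\xi\cdot F$ and
$\mf u=\mf T_\alpha f$, so that
$\|\mf u-\mf u^\xi_\alpha\|_0\le C\varepsilon$. In (\ref{grad}), the sum
over $B$ is independent of $c_z$, has mean zero and has variance
$|D_z\mf u|^2$. Hence
\begin{equation}
\label{Q}
\xi\cdot\tilde Q(\alpha)\xi
=\chi\,\big\{\tfrac12\,\xi\cdot\sigma\xi+\chi\,\|\mf u\|_0^2\big\}\;.
\end{equation}
Next, $m_{\xi\cdot W}=-\alpha\,\sigma\xi$ by (\ref{cz}). Since
$L\eta(x)=\sum_zp(z)(\tau_{x-z}c_z-\tau_xc_z)$, a summation by parts and
(\ref{cz}) give
\begin{align*}
m_{L^*f}&=\frac1\chi\sum_xx\,E_\alpha[f\,L\eta(x)]
=\frac1\chi\sum_{x,z}p(z)\,z\,\operatorname{Cov}_\alpha(f,\tau_xc_z)\\
&=(1-2\alpha)\tilde f'(\alpha)\,q-\chi\sum_zp(z)\,z\,\mf u(\{0,z\})\;.
\end{align*}
As $\xi\perp q$ and $\mf u(\{0,-z\})=\mf u(\{0,z\})$, we get
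$\xi\cdot m_{L^*f}=\chi\,\mf w_\xi(\mf u)$. Therefore
\begin{equation}
\label{P}
\xi\cdot\tilde P'(\alpha)\xi
=\tfrac12(1-2\alpha)\,\xi\cdot\sigma\xi-\xi\cdot m_{\xi\cdot W-L^*f}
=\tfrac12\,\xi\cdot\sigma\xi+\chi\,\mf w_\xi(\mf u)\;.
\end{equation}
By (\ref{defa}) and (\ref{bounds}), the right hand sides of (\ref{Q}) and
(\ref{P}) are within $C\varepsilon$ of $\chi\,\xi\cdot a\xi$ and
$\xi\cdot a\xi$, respectively. Since $\tilde P(0)=0$, this proves
(\ref{small}). \qed

\begin{thebibliography}{99}

\bibitem{bkl} O. Benois, A. Koukkous, C. Landim: Diffusive behavior of
asymmetric zero-range processes. J. Stat. Phys. {\bf 87}, 577--591 (1997).

\bibitem{emy} R. Esposito, R. Marra, H.-T. Yau: Diffusive limit of
asymmetric simple exclusion. Rev. Math. Phys. {\bf 6}, 1233--1267 (1994).

\bibitem{fgw} T. Funaki, C. Gu, H. Wang: Quantitative homogenization and
hydrodynamic limit of non-gradient exclusion process. arXiv:2404.12234.

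\bibitem{fuy} T. Funaki, K. Uchiyama, H.-T. Yau: Hydrodynamic limit for
lattice gas reversible under Bernoulli measures. IMA Vol. Math. Appl.
{\bf 77}, 1--40 (1996).

\bibitem{gpv} M. Z. Guo, G. C. Papanicolaou, S. R. S. Varadhan: Nonlinear
diffusion limit for a system with nearest neighbor interactions. Comm.
Math. Phys. {\bf 118}, 31--59 (1988).

\bibitem{kl} C. Kipnis, C. Landim: {\it Scaling Limits of Interacting
Particle Systems}. Springer, 1999.

\bibitem{ko} K. Komoriya: Hydrodynamic limit for asymmetric mean zero
exclusion processes with speed change. Ann. Inst. H. Poincar\'e Probab.
Statist. {\bf 34}, 767--797 (1998).

\bibitem{lsu} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva:
{\it Linear and Quasilinear Equations of Parabolic Type}. Amer. Math.
Soc., 1968.

\bibitem{lov1} C. Landim, S. Olla, S. R. S. Varadhan: Symmetric simple
exclusion process: regularity of the self-diffusion coefficient. Comm.
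Math. Phys. {\bf 224}, 307--321 (2001).

\bibitem{lov2} C. Landim, S. Olla, S. R. S. Varadhan: Finite-dimensional
approximation of the self-diffusion coefficient for the exclusion process.
Ann. Probab. {\bf 30}, 483--508 (2002).

\bibitem{lov3} C. Landim, S. Olla, S. R. S. Varadhan: On viscosity and
fluctuation-dissipation in exclusion processes. J. Stat. Phys. {\bf 115},
323--363 (2004).

\bibitem{loy} C. Landim, S. Olla, H.-T. Yau: First order correction for the
hydrodynamic limit of asymmetric simple exclusion processes in dimension
$d\ge3$. Comm. Pure Appl. Math. {\bf 50}, 149--203 (1997).

\bibitem{lsv} C. Landim, M. Sued, G. Valle: Hydrodynamic limit of
asymmetric exclusion processes under diffusive scaling in $d\ge3$. Comm.
Math. Phys. {\bf 249}, 215--247 (2004); arXiv:math/0305398.

\bibitem{ly} C. Landim, H.-T. Yau: Fluctuation-dissipation equation of
asymmetric simple exclusion processes. Probab. Theory Related Fields
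{\bf 108}, 321--356 (1997).

\bibitem{li} T. M. Liggett: {\it Interacting Particle Systems}. Springer,
1985.

\bibitem{lo} M. Loulakis: On the symmetry of the diffusion coefficient in
asymmetric simple exclusion. arXiv:math/0410447.

\bibitem{m} K. Marton: A simple proof of the blowing-up lemma. IEEE Trans.
Inform. Theory {\bf 32}, 445--446 (1986).

\bibitem{r} F. Rezakhanlou: Hydrodynamic limit for attractive particle
systems on $\bb Z^d$. Comm. Math. Phys. {\bf 140}, 417--448 (1991).

\bibitem{svy} S. Sethuraman, S. R. S. Varadhan, H.-T. Yau: Diffusive limit
of a tagged particle in asymmetric simple exclusion processes. Comm. Pure
Appl. Math. {\bf 53}, 972--1006 (2000).

\bibitem{v1} S. R. S. Varadhan: Nonlinear diffusion limit for a system with
nearest neighbor interactions II. Pitman Res. Notes Math. Ser. {\bf 283},
75--128 (1993).

\bibitem{v2} S. R. S. Varadhan: Self diffusion of a tagged particle in
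equilibrium for asymmetric mean zero random walk with simple exclusion.
Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 31}, 273--285 (1995).

\bibitem{w} H. Whitney: Differentiable even functions. Duke Math. J.
{\bf 10}, 159--160 (1943).

\bibitem{y} H.-T. Yau: Relative entropy and hydrodynamics of
Ginzburg--Landau models. Lett. Math. Phys. {\bf 22}, 63--80 (1991).

\end{thebibliography}

\end{document}
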